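\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}

\title{Pythagoras numbers of real curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the largest Pythagoras number of a real curve singularity
of multiplicity $e$ is $\lfloor(\sqrt{24e+1}-1)/3\rfloor$ or one less,
and we find it exactly for a set of multiplicities of density $1/2$.
This replaces R.~Quarez's linear bound by the sharp asymptotics
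$\sqrt{8e/3}$. The proof rests on a study of $1$-jets of Gram matrices.
\end{abstract}

\section{Introduction}

The number of squares needed to write a sum of squares on a real
singularity has been studied since the work of M.~D.~Choi, Z.~D.~Dai,
T.~Y.~Lam and B.~Reznick~\cite{CDLR}. J.~F.~Fernando proved in~\cite{F}
that it is bounded on each surface germ. By a theorem of Fernando,
J.~M.~Ruiz and C.~Scheiderer~\cite{FRS} it is unbounded on each germ of
higher dimension. A.~Campillo and Ruiz~\cite{CR} studied the curve germs
on which one square is enough. J.~Ortega~\cite{O} showed that the number
is bounded on each irreducible curve germ, but not uniformly in the germ.
R.~Quarez~\cite{Q} bounded it by the multiplicity, using Gram matrices.
Fernando and Ruiz~\cite{FR} gave examples with arbitrarily large values
among curves in $\R^3$. As far as we know, no general bound for curves
of smaller order than the multiplicity has been obtained.
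We find the optimal bound, to within~$1$, for curves with any number of
components in a space of any dimension.

By a real curve germ $X$ we mean the union of the images of finitely many
non-constant analytic germs $(\R,0)\to(\R^n,0)$. Let $\cO(X)$ be the ring
of restrictions to $X$ of analytic function germs. The multiplicity $e$ of
$X$ is that of the local ring $\cO(X)$. This ring is reduced and
one-dimensional. Hence, for a generic linear function $x$, it is a free
module of rank $e$ over the ring of convergent series
$$V=\R\{x\}.$$

\begin{definition}
Let $f$ be a sum of squares in a commutative ring $A$. The length of $f$
is the least number of squares with sum $f$. The Pythagoras number $p(A)$
is the supremum of these lengths.
\end{definition}

\begin{definition}
$P(e)$ is the supremum of $p(\cO(X))$ over all real curve germs $X$ of
multiplicity $e$.
\end{definition}

\section{Statement of the bounds}

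Let $\rho(e)$ be the largest integer $r$ with $r(3r+2)\le 8e$, that is,
$$\rho(e)=\left\lfloor\frac{\sqrt{24e+1}-1}{3}\right\rfloor .$$

\begin{theorem}
For every $e\ge 1$ one has $\rho(e)-1\le P(e)\le\rho(e)$.
More precisely, the following statements hold, where $m$ and $r$ are
positive integers.
\begin{enumerate}
\item If a commutative $V$-algebra $A$ is generated by $e$ elements as a
$V$-module, then $p(A)\le\rho(e)$.
\item If $e\ge 3m(m+1)/2$, there is a curve germ $X$ with $e$ components,
all regular, such that $p(\cO(X))\ge 2m$.
\item If $e\ge m(3m-1)/2$, there is a curve germ $X$ with $e$ components,
all regular, such that $p(\cO(X))\ge 2m-1$.
\item If $e\ge r(r+1)/2$, there is an irreducible curve germ $X$ of
multiplicity $e$ such that $p(\cO(X))\ge r$.
\end{enumerate}
\end{theorem}

The two inequalities for $P(e)$ follow from statements 1--3.
Statement~1 gives the upper one. If $\rho(e)=2m$, then $e\ge m(3m+1)/2$
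and statement~3 applies. If $\rho(e)=2m+1\ge 3$, then $e>m(3m+4)/2$ and
statement~2 applies. The same statements give the exact values
$$
\begin{array}{lcl}
P(e)=2m-1 & \mbox{for} & m(3m-1)/2\le e<m(3m+1)/2,\\[2pt]
P(e)=2m   & \mbox{for} & 3m(m+1)/2\le e\le (m+1)(3m+1)/2.
\end{array}
$$
These multiplicities form a set of density $1/2$. The list begins as
follows.
$$
\begin{array}{c|cccccccc}
e & 1 & \mbox{3--4} & \mbox{5--6} & \mbox{9--10} & \mbox{12--14} &
\mbox{18--20} & \mbox{22--25} & \mbox{30--32}\\ \hline
P(e) & 1&2&3&4&5&6&7&8
\end{array}
$$

Two points are not settled here. For the other multiplicities we do not
decide between $\rho(e)-1$ and $\rho(e)$. For irreducible germs we obtain
the order of growth $\sqrt e$, but only place the constant between
$\sqrt2$ and $\sqrt{8/3}$.

{\bf Remark:} The Pythagoras number of a global real analytic curve
exceeds the supremum of those of its germs by at most $1$
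(see~\cite{ABFR}). So it is at most $\rho(e)+1$ if all the germs have
multiplicity at most $e$.

\section{The methods of proof}

The passage from jets to germs relies on the following theorem, which
holds over any henselian discrete valuation ring of characteristic zero.

\begin{lemma}[Greenberg; see~\cite{G}]\label{greenberg}
A finite system of polynomial equations over $V$ which is solvable modulo
$x^n$ for every $n$ is solvable in $V$.
\end{lemma}

A series in $V$ with positive constant term is a square. Therefore the
Gram--Schmidt process works over $V$, and a symmetric matrix over $V$
which is positive definite at $x=0$ can be written as $R^TR$ with $R$ a
square matrix over $V$.

Denote by $I$ the scalar product of $\R^r$. We use it to identify
symmetric bilinear forms with symmetric operators. For such a form $M$
let $\lambda(M)$ be its largest eigenvalue and $E(M)$ the corresponding
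eigenspace. For a subspace $F$, the symbol $M|_F$ denotes the restriction
of the {\em form}.

\begin{definition}
A linear space $L$ of symmetric forms on $\R^r$ is obstructed if there is
a linear map $Z:L\to\Sym_r(\R)$ with the following property: for every
$M\in L$ with $\lambda(M)>0$, the form $Z(M)|_{E(M)}$ is not a multiple
of the scalar product.
\end{definition}

\begin{definition}
For a linear space $L$ of symmetric forms, $k(L)$ is the minimum of
$\dim E(M)$ over all $M\in L$ with $\lambda(M)>0$. We put $k(0)=\infty$.
\end{definition}

An obstructed space has $k(L)\ge 2$. Note also that the forms in $L$ whose
kernel contains a given subspace $U$ make up a space $L_U$ of forms on
$U^\perp$. Their eigenspaces with positive eigenvalues lie in $U^\perp$.
Hence $k(L_U)\ge k(L)$, and $L_U$ is obstructed if $L$ is.

We need a standard fact on perturbations of eigenvectors.

\begin{lemma}\label{perturb}
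Let $F=E(M)$, let $M_n'\to M'$, and let $\varepsilon_n\to0$ be positive.
Then every limit point of unit vectors $u_n\in E(M+\varepsilon_nM_n')$
lies in $E(M'|_F)$. In particular, if $M,M'\in L$ and $\lambda(M)>0$,
then both extreme eigenvalues of $M'|_F$ have multiplicity at least
$k(L)$.
\end{lemma}

\begin{proof}
A limit point $u$ lies in $F$. For any unit vector $w\in F$ we have
$$\lambda(M)+\varepsilon_nM_n'(u_n,u_n)\ge\lambda(M+\varepsilon_nM_n')
\ge\lambda(M)+\varepsilon_nM_n'(w,w).$$
So $M'(u,u)\ge M'(w,w)$. For the last assertion, apply this to
orthonormal systems of $k(L)$ vectors in $E(M\pm\varepsilon_nM')$.
\end{proof}

The plan is as follows. As in~\cite{CLR} and~\cite{Q}, representations of
a function as a sum of squares are described by Gram matrices. In our case
they satisfy $e$ linear equations over $V$. Over $\R$ one could move a
positive definite solution along a line until it became singular. This
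gives the bound $r(r+1)\le 2e$ for the least rank $r$, due to
A.~Barvinok~\cite{B} and G.~Pataki~\cite{P}; see also~\cite{CLR}.
Over $V$ the matrix has to stay semidefinite for both signs of $x$, and
this can fail when a multiple eigenvalue splits to first order in $x$.
Indeed, the value $P(5)=3$ already violates that bound.

We first choose a representation for which any such failure is visible on
the $1$-jet. This produces an obstructed space. Then we bound the
dimension of obstructed spaces. Here we use eigenvector bundles over
spheres of matrices, an idea which goes back to P.~Lax~\cite{L} and to
S.~Friedland, J.~Robbin and J.~Sylvester~\cite{FRSy}. For the Hopf bundle
around a double eigenvalue of a Hermitian matrix see, for example,
V.~I.~Arnold~\cite{A}. Finally, we realise large obstructed spaces by
curves.

\part{The upper bound}

\section{Reduction to $1$-jets}

\begin{lemma}\label{reduction}
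Let $A$ be a commutative $V$-algebra generated by $e$ elements as a
module. If $A$ contains an element of length $r\ge1$, then there is an
obstructed space of forms on $\R^r$ of dimension at least $r(r+1)/2-e$.
\end{lemma}

\begin{proof}
Let $f=a_1^2+\ldots+a_r^2$ have length $r$. The module $\Sym_r(V)$ is
free, so the map $G\mapsto\sum G_{ij}a_ia_j$ lifts through a surjection
$V^e\to A$ to a linear map $\Phi:\Sym_r(V)\to V^e$. Consider the equation
\begin{equation}\label{gram}
\Phi(Q^TQ)=\Phi(I).
\end{equation}
It has no solution $Q$ of size $(r-1)\times r$ over $V$. Otherwise $f$
would be the sum of the squares of the $r-1$ entries of $Qa$.

We claim that $\ord\det Q$ is bounded on the solutions of size
$r\times r$. Let $Q$ be such a solution with $\ord\det Q\ge rn$. The Smith
normal form gives a row $u$ over $V$ with $u(0)\ne0$ and
$uQ\equiv0\pmod{x^n}$. Normalise $u$ and complete it to an orthogonal
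matrix $O$ over $V$. Then $OQ$ satisfies~(\ref{gram}) and one of its rows
is divisible by $x^n$. Deleting this row gives a solution modulo $x^n$ of
size $(r-1)\times r$. By Lemma~\ref{greenberg} this cannot happen for
every $n$, which proves the claim.

Choose a square solution $Q$ with the largest $\ord\det Q$ and put
$\Psi(G)=\Phi(Q^TGQ)$. If a square matrix $R$ satisfies
$\Psi(R^TR)=\Psi(I)$, then $RQ$ satisfies~(\ref{gram}). Hence
\begin{equation}\label{unit}
\Psi(R^TR)=\Psi(I)\quad\mbox{implies}\quad\det R(0)\ne0.
\end{equation}

The image of $\Psi$ is free. So $\ker\Psi$ is a direct summand of
$\Sym_r(V)$ of rank at least $r(r+1)/2-e$. Its values at $x=0$ form a real
space $L$ whose dimension equals this rank. Choose an $\R$-linear lifting
of $L$ to $\ker\Psi$ and write it as
$$M\mapsto\widehat M=M+xZ(M)+x^2Z_2(M)+\ldots$$
We show that $Z$ has the required property.

Suppose that $M\in L$ has $\lambda(M)=1$ and $Z(M)|_E=cI|_E$, where
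$E=E(M)$. For a real constant $C$ put
$$G=I-(1-cx-Cx^2)\widehat M.$$
Then $\Psi(G)=\Psi(I)$. With respect to the decomposition
$E\oplus E^\perp$ we have $G=\Delta G'\Delta$, where $\Delta$ is
multiplication by $x$ on $E$ and the identity on $E^\perp$, the matrix
$G'$ has entries in $V$, and
$$G'(0)=\begin{pmatrix}
\bigl((C+c^2)I-Z_2(M)\bigr)|_E & * \\ * & (I-M)|_{E^\perp}
\end{pmatrix}.$$
The off-diagonal blocks do not depend on $C$, and the lower right block is
positive definite. So $G'(0)$ is positive definite for large $C$, and then
$G'=R^TR$. The matrix $R\Delta$ contradicts~(\ref{unit}).
\end{proof}

\section{Spaces of forms with a multiple largest eigenvalue}

\subsection{Forms in general position}

Let $L\ne0$ be a linear space of symmetric forms on $\R^r$, and let
$k=k(L)$. Take $M_0\in L$ with $\lambda(M_0)=1$ such that $E=E(M_0)$ has
dimension $k$. The form $I-M_0$ is positive definite on $W=E^\perp$.
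We denote this new scalar product on $W$ by $\langle\ ,\ \rangle$ and its
norm by $\|\ \|$. For $M\in L$ define $\beta_M:E\to W$ and
$\gamma_M:W\to W$ by
$$M(v,w)=\langle\beta_Mv,w\rangle,\qquad
M(w,w')=\langle\gamma_Mw,w'\rangle\qquad(v\in E;\ w,w'\in W).$$
The operator $\gamma_M$ is self-adjoint for $\langle\ ,\ \rangle$. Put
$$\cB=\{\beta_M:\ M\in L,\ M|_E=0\}.$$

\begin{lemma}\label{general}
The form $M_0$ can be chosen so that
\begin{enumerate}
\item $M|_E$ is a multiple of $I|_E$ for every $M\in L$;
\item for every $\beta\in\cB$ the form $\|\beta v\|^2$ on $E$ is a multiple
of $I(v,v)$;
\item $\gamma_H\cB\subset\cB$ for every $H\in L_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forms $M\in L$ with $\lambda(M)>0$ and $\dim E(M)=k$ make up an open
cone, on which $\lambda(M)$ and $E(M)$ are analytic. The equation
$\lambda=1$ defines a smooth hypersurface $\Sigma$ in this cone. Consider
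the map $M\mapsto E(M)$ from $\Sigma$ to the Grassmannian, and choose
$M_0$ at which its rank is maximal. The rank is then constant near $M_0$.

The first assertion follows from Lemma~\ref{perturb}.

Let $M\in L$ with $M|_E=0$, and put
$\lambda(\varepsilon)=\lambda(M_0+\varepsilon M)$. Any $v\in E$ with
$I(v,v)=1$ extends to an analytic family $v(\varepsilon)$ with
$$(\lambda(\varepsilon)I-M_0-\varepsilon M)\,v(\varepsilon)=0.$$
Differentiating once gives $\lambda'(0)=0$ and $v'(0)\in\beta_Mv+E$.
Differentiating twice and taking the scalar product with $v$ gives
$$\lambda''(0)=2M(v,v'(0))=2\|\beta_Mv\|^2.$$
The left side does not depend on $v$, so the second assertion holds.

Let $H\in L_E$ be small. Then $M_0+H\in\Sigma$ and $E(M_0+H)=E$. The
tangent space to $\Sigma$ at $M_0+H$ is $\{M\in L: M|_E=0\}$. The
differential of our map at this point sends $M$ to
$(1-\gamma_H)^{-1}\beta_M\in\mathop{\rm Hom}(E,W)$. By the constant rank
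theorem, a neighbourhood of $M_0$ in $\Sigma$ is mapped submersively onto
a submanifold. The image of the differential is the tangent space of this
submanifold at $E$, and so does not depend on $H$. Thus
$(1-\gamma_H)^{-1}\cB=\cB$, which gives the third assertion.
\end{proof}

From now on $M_0$ is chosen in this way. The first assertion gives
\begin{equation}\label{step}
\dim L=1+\dim\cB+\dim L_E.
\end{equation}
By the second, the map $\cB\to W$, $\beta\mapsto\beta v$, is injective for
every non-zero $v\in E$.

\subsection{Spaces with $k(L)\ge4$}

\begin{lemma}\label{four}
If $k(L)\ge4$, then $\dim L\le(r-1)^2/8$. If moreover $r$ is even, then
$\dim L\le r(r-2)/8$.
\end{lemma}

\begin{proof}
We use induction on $r$ and may suppose $L\ne0$. Put $w=\dim W$, so that
$w\le r-4$. We have $\dim\cB\le w$ and $k(L_E)\ge4$. By~(\ref{step}),
$$\dim L\le1+w+\frac{(w-1)^2}8=\frac{(w+3)^2}8\le\frac{(r-1)^2}8.$$
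For even $r$ the integer part of the last number is $r(r-2)/8$.
\end{proof}

\subsection{Eigenspaces of dimension $4$}

The next lemma is the only place where topology is used.

\begin{lemma}\label{hopf}
Let $L$ be obstructed, let $M\in L$ have $\lambda(M)>0$, and suppose that
$F=E(M)$ has dimension $4$. Then the restrictions to $F$ of the forms
in $L$ span a space of dimension at most $3$.
\end{lemma}

\begin{proof}
Otherwise there is a $3$-dimensional subspace $L_1\subset L$ which
restricts injectively to traceless forms on $F$. Let $X$ be the operator
of a non-zero such restriction. By Lemma~\ref{perturb} its eigenvalues are
$\mu,\mu,-\mu,-\mu$ for some $\mu>0$. So $X^2$ is the scalar
$\mathop{\rm tr}(X^2)/4$.

Take a basis $X_1,X_2,X_3$ of these restrictions which is orthonormal for
the quadratic form $\mathop{\rm tr}(X^2)/4$. Then $X_i^2=1$ and
$X_iX_j=-X_jX_i$ for $i\ne j$. The product $X_1X_2X_3$ is skew-symmetric,
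has square $-1$ and commutes with each $X_i$. It turns $F$ into the
Hermitian space $\C^2$, and the $X_i$ span all traceless Hermitian
operators. Consequently, as $M'$ runs over the unit sphere
$S^2\subset L_1$, the planes $E(M'|_F)$ form the tautological complex line
bundle over $\C P^1$. Its Euler number is $\pm1$.

Let $\varepsilon>0$ be small. By Lemma~\ref{perturb} and the compactness
of $S^2$, the orthogonal projection of $E(M+\varepsilon M')$ to
$E(M'|_F)$ is injective for all $M'\in S^2$. It is bijective because
$k(L)\ge2$. So the spaces $E(M+\varepsilon M')$ form a non-trivial real
plane bundle over $S^2$.

On each of these planes the form $Z(M+\varepsilon M')$ has two distinct
eigenvalues. Its eigenlines split the bundle into two real line bundles.
Real line bundles over $S^2$ are trivial, and we have a contradiction.
\end{proof}

\subsection{Obstructed spaces}

Put $h(r)=r(r+2)/8$.

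\begin{lemma}\label{key}
An obstructed space $L$ of forms on $\R^r$ has dimension at most $h(r)$.
\end{lemma}

\begin{proof}
We use induction on $r$ and may suppose $L\ne0$. Choose $M_0$ as in
Lemma~\ref{general}. Since $k\ge2$, there are $I$-orthonormal vectors
$v,v'\in E$. Put
$$U=\cB v,\qquad U'=\cB v',\qquad T=U\cap U'.$$
Let $S$ be the orthogonal complement of $T$ in $W$ with respect to
$\langle\ ,\ \rangle$. Write $t=\dim T$ and $s=\dim S$, so that
$r\ge t+s+2$. Both $U$ and $U'$ have the dimension of $\cB$. Therefore
$2\dim\cB-t\le t+s$, that is,
\begin{equation}\label{dimB}
\dim\cB\le t+\lfloor s/2\rfloor.
\end{equation}

Define an isomorphism $J:U\to U'$ by $J(\beta v)=\beta v'$. By the second
assertion of Lemma~\ref{general} we have $\|Ju\|=\|u\|$ and
$\langle Ju,u\rangle=0$. Hence
$\langle Ju,u_1\rangle=-\langle u,Ju_1\rangle$ for all $u,u_1\in U$.
Let $u\in T$ and write $u=Ju_1$. Then
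$$\langle Ju,u_1\rangle=-\|u\|^2,\qquad\|Ju\|=\|u_1\|=\|u\|.$$
This forces $Ju=-u_1$. Thus $Ju\in T$ and $J^2u=-u$. So $J$ is an
orthogonal complex structure on $T$, and $t$ is even.

Let $H\in L_E$. By the third assertion of Lemma~\ref{general}, the
operator $\gamma_H$ preserves $U$ and $U'$ and commutes with $J$. Hence it
preserves $T$ and $S$, and it is Hermitian on $T$. We use this splitting
to estimate $\dim L_E$ in two ways.

{\em First estimate.} The Hermitian operators on $T$ form a space of real
dimension $t^2/4$. If $\gamma_H$ vanishes on $T$, then $H\in L_{E+T}$.
This is an obstructed space of forms in $s$ variables.
By~(\ref{step}), (\ref{dimB}) and the induction hypothesis,
\begin{equation}\label{first}
\dim L\le1+t+\frac s2+\frac{t^2}4+h(s)
=h(t+s+2)-\frac{t(2s-t-2)}8.
\end{equation}

{\em Second estimate.} Let $K$ consist of those $H\in L_E$ for which
$\gamma_H$ vanishes on $S$. Its codimension in $L_E$ is at most
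$s(s+1)/2$. Regard $K$ as a space of forms on $T$ with the scalar product
$\langle\ ,\ \rangle$. We claim that $k(K)\ge4$.

All eigenvalues on $T$ have even multiplicity. So if the claim fails,
there is $H\in K$ such that the largest eigenvalue of $\gamma_H$ is $1$
and its eigenspace $E'\subset T$ has dimension $2$. The form $I-M_0-H$ is
then positive semidefinite with kernel $F=E\oplus E'$. In other words,
$\lambda(M_0+H)=1$ and $E(M_0+H)=F$.

The eigenspace of the smallest eigenvalue of $M_0|_F$ is $I$-orthogonal
to $E$, so it lies in $E'$. Lemma~\ref{perturb} now gives $k=2$, and so
$\dim F=4$. Let us count the restrictions to $F$ of forms in $L$.
The form $M_0$ is non-zero on $E\times E$. For forms $M$ vanishing on
$E\times E$, the functional $M(v,\cdot)=\langle\beta_Mv,\cdot\rangle$ on
$E'$ can be arbitrary, because $E'\subset U$. Finally, $H$ vanishes on
$E\times F$ but not on $E'\times E'$. So the restrictions span a space of
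dimension at least $1+2+1$. This contradicts Lemma~\ref{hopf} and proves
the claim.

By Lemma~\ref{four} we have $\dim K\le t(t-2)/8$. Hence
\begin{equation}\label{second}
\begin{split}
\dim L&\le1+t+\Bigl\lfloor\frac s2\Bigr\rfloor+\frac{s(s+1)}2
+\frac{t(t-2)}8\\
&=h(t+s+2)-\frac{s(2t-3s-2)}8
-\Bigl(\frac s2-\Bigl\lfloor\frac s2\Bigr\rfloor\Bigr).
\end{split}
\end{equation}

If $t=0$ or $t\le2s-2$, then~(\ref{first}) gives $\dim L\le h(t+s+2)$.
Otherwise $t\ge2$ and $t\ge2s$, as $t$ is even. In this case the same
inequality follows from~(\ref{second}). For $s=0$ this is clear. For $s=1$
the two subtracted terms add up to $(2t-1)/8>0$. For $s\ge2$ we have
$2t-3s-2\ge s-2\ge0$. Since $t+s+2\le r$, the lemma is proved.
\end{proof}

Now let $A$ be as in statement~1 of the Theorem, and let it contain an
element of length $r$. Lemmas~\ref{reduction} and~\ref{key} give
$$e\ge\frac{r(r+1)}2-\frac{r(r+2)}8=\frac{r(3r+2)}8.$$
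This proves statement~1.

{\bf Remark:} For a fixed $r$, Lemma~\ref{key} is a first order statement
about the ordered field $\R$. By Tarski's principle it holds over every
real closed field $\kappa$. The proof of Lemma~\ref{reduction} works
over $\kappa[[x]]$ without change. So statement~1 also holds with
$V=\kappa[[x]]$, and in particular for algebroid curves over $\kappa$.

\part{Curves with large Pythagoras number}

All our examples come from one construction. Let
$$B=\R\{t_1\}\times\ldots\times\R\{t_l\},\qquad
x=(t_1^{e_1},\ldots,t_l^{e_l}),\qquad e=e_1+\ldots+e_l.$$
Then $B$ is a free $V$-module of rank $e$.

\begin{lemma}\label{curve}
Let $D\subset B$ be a $V$-submodule containing $1$, and let $q\ge1$. Then
$$A=V+x^qD+x^{2q}B$$
is the ring $\cO(X)$ of a real curve germ of multiplicity $e$ with $l$
components, of multiplicities $e_1,\ldots,e_l$. If $f\in B$ and $x^{2q}f$
is a sum of $p$ squares in $A$, then $f$ is congruent modulo $x^qB$ to a
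sum of $p$ squares of elements of $D$.
\end{lemma}

\begin{proof}
Clearly $A$ is a ring. Take $x$ together with generators of the $V$-module
$x^qD+x^{2q}B$ as co-ordinates of a multigerm, and let $X$ be its image.
An analytic function of these co-ordinates is congruent to a polynomial in
them modulo $x^{2q}B$. So $\cO(X)=A$. The inclusion $x^{2q}B\subset A$
shows that $B$ is the normalisation of $A$. All co-ordinates lie in $xB$
and one of them is $x$, which gives the multiplicities.

Let $x^{2q}f=g_1^2+\ldots+g_p^2$ with $g_\nu\in A$. On each component the
lowest terms of the squares cannot cancel, so $g_\nu\in x^qB$. Since
$V\cap x^qB=x^qV\subset x^qD$, we have $A\cap x^qB=x^qD+x^{2q}B$.
It remains to divide by $x^{2q}$.
\end{proof}

\section{Curves with regular components}

In this section $B=V^e$ and $q=4$. Given a sequence of $e$ points of a
real vector space, not necessarily distinct, we send a polynomial with
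coefficients in $V$ to the element of $B$ formed by its values at these
points. If this element lies in $x^4B$, then the coefficients of
$1,x,x^2,x^3$ are real polynomials vanishing at all the points.

We write vectors of $\C^n$ as $z=a+ib$ with $a,b\in\R^n$, and put
$$f_0=(1+x)|a|^2+(1-x)|b|^2.$$
This is a sum of $2n$ squares of linear forms in $a,b$ over $V$. Note that
$\re(z_i\bar z_j)=a_ia_j+b_ib_j$.

\begin{lemma}\label{split}
Let $\ell_1,\ldots,\ell_p$ be linear forms in $a,b$ over $V$. Suppose that
$$\ell_1^2+\ldots+\ell_p^2\equiv f_0+Q(a)+Q(b)\pmod{x^2}$$
for a quadratic form $Q$ in $n$ variables over $V$. Then at $x=0$ the
forms $\ell_\nu$ span a space of dimension $2n$.
\end{lemma}

\begin{proof}
Put $Q_1(a)=|a|^2+Q(a)$. At $x=0$ the sum of the squares equals
$Q_1(a)+Q_1(b)$. So $Q_1$ is positive semidefinite there, and we have to
show that it is definite. Suppose that $Q_1(u)$ vanishes at $x=0$ for some
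non-zero $u\in\R^n$. Then all $\ell_\nu(u,0)$ and $\ell_\nu(0,u)$ are
divisible by $x$. Hence both $Q_1(u)+x|u|^2$ and $Q_1(u)-x|u|^2$ are
divisible by $x^2$, which is impossible.
\end{proof}

\subsection{Elements of length $2m$}

\begin{lemma}
If $e\ge3m(m+1)/2$, then some curve germ with $e$ components, all regular,
carries a function of length $2m$.
\end{lemma}

\begin{proof}
Take $n=m$. Let $Y\subset\C^m$ be the cone of those $z$ which have at most
two non-zero co-ordinates and satisfy $\re(z_i\bar z_j)=0$ for all $i<j$.

Consider a real quadratic form vanishing on $Y$. It vanishes on each
complex co-ordinate axis. So it is a sum of real bilinear forms in the
pairs $(z_i,z_j)$, $i<j$. Each of them vanishes on orthogonal pairs, and
hence is a multiple of $\re(z_i\bar z_j)$. Thus the quadratic forms
vanishing on $Y$ are the linear combinations of the $\re(z_i\bar z_j)$,
$i<j$. They form a subspace of codimension
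$$m(2m+1)-\frac{m(m-1)}2=\frac{3m(m+1)}2.$$

We can therefore choose $e$ non-zero points of $Y$ at which no other
quadratic forms vanish. Rescale the points so that some real linear form
equals $1$ at all of them. Let $D\subset B$ be the image of the linear
forms over $V$. It contains $1$.

The element $x^8f_0$ is a sum of $2m$ squares in the ring $A$ of
Lemma~\ref{curve}. Suppose that it is a sum of $p$ squares. By that lemma
there are linear forms $\ell_1,\ldots,\ell_p$ over $V$ such that
$\sum\ell_\nu^2-f_0$ vanishes modulo $x^4$ at our points. Modulo $x^4$
this difference has the form $Q(a)+Q(b)$. Lemma~\ref{split} gives
$p\ge2m$.
\end{proof}

\subsection{Elements of length $2m-1$}

\begin{lemma}
If $e\ge m(3m-1)/2$, then some curve germ with $e$ components, all
regular, carries a function of length $2m-1$.
\end{lemma}

\begin{proof}
We may suppose $m\ge2$. Take $n=m-1$ and put $z_0=1-z_1-\ldots-z_n$. For
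$0\le i<j\le n$ consider the circle
$$C_{ij}=\{z\in\C^n:\ \re(z_i\bar z_j)=0,\ z_k=0\mbox{ for }k\ne i,j\}.$$
Let $Y$ be the union of these circles. It contains the $m$ vertices, that
is, the points at which one of $z_0,\ldots,z_n$ is $1$ and the others
are $0$.

Let us find the real polynomials of degree at most $2$ in $a,b$ which
vanish on $Y$. On $C_{ij}$ write $z_i=u+\sqrt{-1}\,w$. Then $z_j=1-z_i$
and $u^2+w^2=u$. The real bilinear forms in $(z_i,z_j)$ vanish at all
vertices and on all the other circles. On $C_{ij}$ they include the three
independent functions $w^2$, $uw$ and $(1-u)w$. The functions $\re z_i$
are independent on the vertices. Hence the polynomials of degree at most
$2$ restrict to a space of functions on $Y$ of dimension at least
$$m+\frac{3m(m-1)}2=\frac{m(3m-1)}2.$$
The space of all these polynomials has dimension $m(2m-1)$. So those
vanishing on $Y$ form a space $\Lambda$ of dimension at most $m(m-1)/2$.

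On the other hand, $\Lambda$ contains all $\re(z_i\bar z_j)$ with
$0\le i<j\le n$. Their quadratic parts span the space of all forms
$Q(a)+Q(b)$, whose dimension is $n(n+1)/2=m(m-1)/2$. We conclude that
$\Lambda$ has codimension $m(3m-1)/2$, and that every non-zero element of
$\Lambda$ has a non-zero quadratic part of the form $Q(a)+Q(b)$.

Choose $e$ points of $Y$ such that every polynomial of degree at most $2$
vanishing at them lies in $\Lambda$. Let $D\subset B$ be generated by $1$
and the images of $xa_i$ and $xb_i$ for $1\le i\le n$. Put $f=1+x^2f_0$.
Then $x^8f$ is a sum of $2n+1$ squares in the ring $A$ of
Lemma~\ref{curve}.

Suppose that it is a sum of $p$ squares. Then there are $c_\nu\in V$ and
linear forms $\ell_\nu$ over $V$ such that the coefficients of
$1,x,x^2,x^3$ in
$$\sum_{\nu=1}^p(c_\nu+x\ell_\nu)^2-1-x^2f_0$$
belong to $\Lambda$. The quadratic part of this polynomial is
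$x^2(\sum\ell_\nu^2-f_0)$. By Lemma~\ref{split} the forms
$\ell_\nu^0=\ell_\nu|_{x=0}$ span a space of dimension $2n$. The
coefficients of $1$ and $x$ have no quadratic part, so they vanish. This
gives
$$\sum c_\nu(0)^2=1,\qquad\sum c_\nu(0)\,\ell_\nu^0=0.$$
Thus the forms $\ell_\nu^0$ are linearly dependent, and $p\ge2n+1=2m-1$.
\end{proof}

Statements 2 and 3 of the Theorem are proved.

\section{Irreducible curves}

It remains to prove statement~4. Here $B=\R\{t\}$ and $x=t^e$.

\begin{lemma}
If $e\ge r(r+1)/2$, then some irreducible curve germ of multiplicity $e$
carries a function of length $r$.
\end{lemma}

\begin{proof}
No non-zero polynomial of degree at most $2$ vanishes at $e$ general
points of $\C^{r-1}$. In other words, if $a_1=1$ and $a_2,\ldots,a_r$ are
general elements of the algebra $\C^e\cong\C[t]/(t^e-1)$, then the
products $a_ia_j$, $i\le j$, are linearly independent. This condition is
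Zariski open, so the $a_i$ can be taken to be real polynomials in $t$.

Express the products in the basis $1,t,\ldots,t^{e-1}$ of $\R[t]$ over
$\R[x]$. The resulting matrix has rank $r(r+1)/2$ at $x=1$. Hence the map
$$\Phi:\Sym_r(V)\to B,\qquad\Phi(G)=\sum G_{ij}a_ia_j,$$
is injective. By the Smith normal form there is $q\ge1$ such that
$\Phi(G)\in x^qB$ implies $G(0)=0$.

Apply Lemma~\ref{curve} with this $q$ and with $D=Va_1+\ldots+Va_r$. The
element $x^{2q}\Phi(I)$ is a sum of $r$ squares in $A$. If it is a sum of
$p$ squares, then $\Phi(Q^TQ-I)\in x^qB$ for some matrix $Q$ of size
$p\times r$ over $V$. So $Q(0)^TQ(0)=I$, and $p\ge r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFR} F.~Acquistapace, F.~Broglia, J.~F.~Fernando, J.~M.~Ruiz,
On the Pythagoras numbers of real analytic curves,
Math. Z. 257 (2007), 13--21.

\bibitem{A} V.~I.~Arnold, Remarks on eigenvalues and eigenvectors of
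Hermitian matrices, Berry phase, adiabatic connections and quantum Hall
effect, Selecta Math. (N.S.) 1 (1995), 1--19.

\bibitem{B} A.~I.~Barvinok, Problems of distance geometry and convex
properties of quadratic maps, Discrete Comput. Geom. 13 (1995), 189--202.

\bibitem{CR} A.~Campillo, J.~M.~Ruiz, Some remarks on pythagorean real
curve germs, J. Algebra 128 (1990), 271--275.

\bibitem{CDLR} M.~D.~Choi, Z.~D.~Dai, T.~Y.~Lam, B.~Reznick, The
Pythagoras number of some affine algebras and local algebras,
J. Reine Angew. Math. 336 (1982), 45--82.

\bibitem{CLR} M.~D.~Choi, T.~Y.~Lam, B.~Reznick, Sums of squares of real
polynomials, Proc. Sympos. Pure Math. 58, Part 2 (1995), 103--126.

\bibitem{F} J.~F.~Fernando, On the Pythagoras numbers of real analytic
rings, J. Algebra 243 (2001), 321--338.

\bibitem{FR} J.~F.~Fernando, J.~M.~Ruiz, On the Pythagoras numbers of real
analytic set germs, Bull. Soc. Math. France 133 (2005), 349--362.

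\bibitem{FRS} J.~F.~Fernando, J.~M.~Ruiz, C.~Scheiderer, Sums of squares
in real rings, Trans. Amer. Math. Soc. 356 (2004), 2663--2684.

\bibitem{FRSy} S.~Friedland, J.~W.~Robbin, J.~H.~Sylvester, On the
crossing rule, Comm. Pure Appl. Math. 37 (1984), 19--37.

\bibitem{G} M.~J.~Greenberg, Rational points in Henselian discrete
valuation rings, Publ. Math. IH\'ES 31 (1966), 59--64.

\bibitem{L} P.~D.~Lax, The multiplicity of eigenvalues,
Bull. Amer. Math. Soc. 6 (1982), 213--214.

\bibitem{O} J.~Ortega, On the Pythagoras number of a real irreducible
algebroid curve, Math. Ann. 289 (1991), 111--123.

\bibitem{P} G.~Pataki, On the rank of extreme matrices in semidefinite
programs and the multiplicity of optimal eigenvalues,
Math. Oper. Res. 23 (1998), 339--358.

\bibitem{Q} R.~Quarez, Pythagoras numbers of real algebroid curves and
Gram matrices, J. Algebra 238 (2001), 139--158.

\end{thebibliography}

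\end{document}
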